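\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gn}{\nabla_{\nu}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Gradient flow of the $\Gamma$-divergence]{Existence and convergence of the gradient flow of the $\Gamma$-divergence, with an application to generative particle algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the Wasserstein gradient flow of the $\Gamma$-divergence of Dupuis and Mao, with $\Gamma$ a ball of Lipschitz functions. For every initial measure and every target with finite first moments, we prove that a flow exists, dissipates the divergence at an explicit rate, and converges. We give a necessary and sufficient condition on the target for it to be the limit of all flows, and dimension-free rates. For compactly supported targets with a nondegenerate density, we prove that noiseless gradient descent on randomly initialized particles approximates the flow, and hence reaches the target under the same condition.
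\end{abstract}

\maketitle

\section{Introduction}

Suppose that a probability model is to be improved by moving its mass, a little at a time, so as to reduce its ``distance'' to a target distribution $\nu$ as fast as possible. The value of this procedure depends on the distance that is chosen. Is the evolution defined when model and target are mutually singular? Does it reach the target? Does it still do so when the model is a finite cloud of particles?

The classical choice is the relative entropy $R(\mu\lVert\nu)$, which equals $\int\log(d\mu/d\nu)\,d\mu$ if $\mu\ll\nu$ and $\infty$ otherwise. Its steepest descent is the Fokker--Planck equation \cite{JKO}. However, the descent cannot even start if the target lies on a low dimensional set that does not carry the model, or if a cloud of particles is compared with a density.

The $\Gamma$-divergence of Dupuis and Mao \cite{DM,Mao} removes this restriction. When $\Gamma$ is the set of $b$-Lipschitz functions on $\R^d$ and $W$ is the Wasserstein distance of order one, it is given by
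\begin{equation}\label{def}
G_\Gamma(\mu\lVert\nu)\doteq\sup_{g\in\Gamma}\left\{\int g\,d\mu-\log\int e^g d\nu\right\}
=\inf_{\gamma}\left\{bW(\mu,\gamma)+R(\gamma\lVert\nu)\right\}.
\end{equation}
It was extended to $f$-divergences and used for adversarial training in \cite{BDKPR}. Its first variation is the optimizer $g_\mu$ in \eqref{def} \cite[Theorem 3.14]{Mao}, and so its steepest descent is formally
\begin{equation}\label{pde}
\partial_t\mu_t=\dv(\mu_t\nabla g_{\mu_t}).
\end{equation}
Gu, Birmpa, Pantazis, Rey-Bellet and Katsoulakis \cite{Gu} proposed \eqref{pde} for arbitrary measures with finite first moments, and based their generative particle algorithm on it. They computed the dissipation along smooth solutions and left the theory of the equation open. To our knowledge, neither existence nor convergence has been proved, even for smooth targets.

There are three obstacles. First, $g_\mu$ is only Lipschitz and typically has a corner at each atom of $\mu$, so \eqref{pde} has no immediate meaning. Second, $G_\Gamma$ lacks the geodesic convexity on which the standard theory \cite{AGS} rests. Third, the particle system is a nonconvex descent, with invariant sets of configurations that stay far from $\nu$.

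Related work mostly avoids the first two obstacles by using smoother discrepancies. When the test functions lie in a reproducing kernel Hilbert space with a smooth kernel, the flow is well posed \cite{SNRS}, and it converges provided that its trajectory stays regular \cite{KALE}; see \cite{CCCF} for rates with Riesz-type kernels. For entropic transport costs, particle limits are obtained in \cite{Han}, and \cite{Shen} proves convergence provided that the flow keeps covering the target. The global convergence theorem for particles in \cite{CB} relies on a homogeneity that is absent here. Closest to our particle system are the schemes with quadratic transport cost in \cite{LMSS,MSS}.

We answer the three opening questions for $G_\Gamma$.

\begin{enumerate}
\item[1)] A flow exists for \emph{all} $\mu_0$ and $\nu$ with finite first moments (Theorem \ref{existence}). The part of $\mu_t$ that is singular with respect to $\nu$ moves along transport rays at speed $b$. The rest moves by the derivative of $g_{\mu_t}$ along the Alberti--Marchese bundle of $\nu$.
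\item[2)] Every flow converges. All flows converge to $\nu$ if and only if every Lipschitz function whose derivative along this bundle vanishes is constant on the support of $\nu$ (Theorem \ref{convergence}). No smoothness, convexity or functional inequality is needed.
\item[3)] If $\nu$ has compact support and a nondegenerate density, then gradient descent on $N$ randomly initialized particles follows a flow as $N\to\infty$. It therefore reaches the target, without noise, smoothing or reweighting (Theorem \ref{particles}).
\end{enumerate}
The third result uses the exact supremum in \eqref{def} and the exact target. It gives no rate in $N$ and says nothing about neural network approximations. Flows are not unique in general (Example \ref{nonunique}), and we do not know whether they are unique for smooth data.

We borrow the differentiation theory of \cite{AM,ABM}, De Giorgi's interpolation and energy inequality as presented in \cite{AGS}, and the method of \cite{SS} for passing to limits in that inequality. The new ingredients are a chain rule for $G_\Gamma$ that holds for arbitrary $\nu$, and a volume argument showing that particles cannot linger on the corners of $g_\mu$.

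The remainder of the paper is arranged as follows. Section 2 defines the flow and proves the chain rule. Section 3 proves existence, and Section 4 treats the long time behavior. Section 5 gives examples, and Section 6 contains the application to the particle algorithm.

\section{Formulation and Basic Properties of the Flow}

Throughout, $d\ge2$, $b>0$, and $\Gamma$ is the set of $b$-Lipschitz functions on $\R^d$. We write $\Pone$ for the probability measures on $\R^d$ with finite first moment, and $\|\cdot\|$ for the total variation norm. The target $\nu\in\Pone$ is fixed, $K\doteq\operatorname{supp}(\nu)$, and $G(\mu)\doteq G_\Gamma(\mu\lVert\nu)$. The Lebesgue decomposition of $\mu$ with respect to $\nu$ is $\mu=\mu^a+\mu^s$. By \eqref{def}, $G\ge0$ and $|G(\mu)-G(\mu')|\le bW(\mu,\mu')$.

\subsection{Preliminary results on the $\Gamma$-divergence}

\begin{theorem}[{\cite[Theorems 2.4, 3.8 and 3.12]{Mao}}]\label{opt}
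For $\mu\in\Pone$, the infimum in \eqref{def} has a unique minimizer $\gamma_\mu\in\Pone$, and there is $g_\mu\in\Gamma$ such that
\begin{equation}\label{optimality}
\gamma_\mu=e^{g_\mu}\nu,\qquad \int g_\mu\,d(\mu-\gamma_\mu)=bW(\mu,\gamma_\mu).
\end{equation}
Conversely, if $(g,\gamma)\in\Gamma\times\Pone$ satisfies \eqref{optimality}, then $\gamma=\gamma_\mu$ and $G(\mu)=\int g\,d\mu$.
\end{theorem}

Thus $g_\mu$ is determined on $K$, and $g_\mu(X)-g_\mu(Y)=b|X-Y|$ a.s.\ for every optimal coupling $(X,Y)$ of $\mu$ and $\gamma_\mu$.

\begin{lemma}\label{stability}
If $W(\mu_n,\mu)\to0$, then $\|\gamma_{\mu_n}-\gamma_\mu\|\to0$ and $g_{\mu_n}\to g_\mu$ pointwise on $K$.
\end{lemma}

\begin{proof}
Let $f_n\doteq g_{\mu_n}-g_\mu$. By \eqref{optimality}, $\int f_n\,d(\mu_n-\gamma_{\mu_n})\ge0\ge\int f_n\,d(\mu-\gamma_\mu)$. Hence
\[
R(\gamma_{\mu_n}\lVert\gamma_\mu)+R(\gamma_\mu\lVert\gamma_{\mu_n})=\int f_n\,d(\gamma_{\mu_n}-\gamma_\mu)\le\int f_n\,d(\mu_n-\mu)\le2bW(\mu_n,\mu).
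\]
Pinsker's inequality gives the first claim. It follows that $f_n\to0$ in $\nu$-measure, and equicontinuity gives the second.
\end{proof}

\subsection{Preliminary results from geometric measure theory}

For a finite vector measure $J$, let $dJ/d\nu$ denote the density of its absolutely continuous part.

\begin{theorem}[{\cite[Theorem 1.1 and Section 6]{AM}}]\label{AMthm}
There is a Borel family of linear subspaces $V(x)\subset\R^d$, the decomposability bundle of $\nu$, with the following properties.

1) For every Lipschitz $f$ and $\nu$-a.e.\ $x$, there is $\gn f(x)\in V(x)$ such that $f(x+v)=f(x)+\gn f(x)\cdot v+o(|v|)$ for $v\in V(x)$.

2) If $J$ is a finite $\R^d$-valued measure and $\dv J$ is a finite measure, then $dJ/d\nu\in V$ holds $\nu$-a.e.

3) Every $\nu$-integrable field with values in $V$ equals $dJ/d\nu$ for some finite $J$ with $\dv J=0$.
\end{theorem}

Let $\Pi_x$ be the orthogonal projection on $V(x)$. A bounded Borel field with values in $V$ will be called \textbf{tangent}. By 2), $V=\R^d$ a.e.\ for the part of $\nu$ that has a Lebesgue density.

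We call $(\mu_t)$ a \textbf{curve with velocity} $v$ if it is a weakly continuous family of probability measures, $\mu_0\in\Pone$, $v$ is bounded and Borel, and $\partial_t\mu_t+\dv(\mu_tv_t)=0$ in distributions. The superposition principle \cite[Theorem 8.2.1]{AGS}, which does not need the moment assumption, then provides a random Lipschitz path with $X_t\sim\mu_t$ for all $t$ and $\dot X_t=v_t(X_t)$ for a.e.\ $t$. In particular, $t\mapsto\mu_t$ is Lipschitz for $W$.

\begin{lemma}\label{tangent}
Let $f$ be Lipschitz.

1) For $\nu$-a.e.\ $y$ the following holds. If $v\in V(y)$, then $\dist(y+sv,K)=o(s)$. If $\phi$ is differentiable at $y$ and $y$ minimizes $f+\phi$ on $K$, then $\gn f(y)=-\Pi_y\nabla\phi(y)$. In particular, $\gn f$ depends only on $f|_K$.

2) Let $(X_t)_{t\le T}$ be a random path with uniformly bounded speed, and let $Q$ be a measurable set of pairs $(\omega,t)$ with $E\int_0^T1_Q\,\delta_{X_t}dt\ll\nu$. Then $\dot X_t\in V(X_t)$ a.e.\ on $Q$. Consequently, for a curve with velocity $v$ and a.e.\ $t$, we have $v_t\in V$ $\mu_t^a$-a.e.

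3) Let $f_n\in\Gamma$ converge to $f$ on $K$, let $0\ne s_n\to0$, let $\xi$ be tangent and let $w\in L^1(\nu)$. Then
\[
\int w(x)\,\frac{f_n(x+s_n\xi(x))-f_n(x)}{s_n}\,\nu(dx)\quad\text{and}\quad\int w\,\xi\cdot\gn f_n\,d\nu
\]
both converge to $\int w\,\xi\cdot\gn f\,d\nu$.
\end{lemma}

\begin{remark}
The second limit in 3) is essentially \cite[Theorem 1.3(i)]{ABM}. We also need the first, in which $f_n$ may oscillate on the scale $s_n$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{tangent}]
1) Take $y\in K$ at which both $f$ and $\dist(\cdot,K)$ are differentiable along $V(y)$. The latter function has a minimum at $y$, which gives the first claim. For the second, evaluate $f+\phi$ at points $y+sv+o(s)$ of $K$, with both signs of $s$.

2) For integrable $F(\omega,t)$, let $J_F\doteq E\int_0^TF\dot X_t\delta_{X_t}dt$. If $F=1_B(\omega)1_{[r,s]}(t)$, then $\dv J_F=E[1_B(\delta_{X_r}-\delta_{X_s})]$, and so $dJ_F/d\nu\in V$. By linearity and continuity in $L^1$, this holds for all $F$. Let $n(x)\doteq e-\Pi_xe$ for a coordinate vector $e$, and take $F=1_Q\,n(X_t)\cdot\dot X_t$. Then $J_F\ll\nu$, and hence
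\[
0=\int n\cdot dJ_F=E\int_0^T1_Q\,(n(X_t)\cdot\dot X_t)^2dt.
\]
For the last claim, use superposition with $Q=\{(t,X_t)\notin\mathcal N\}$, where $\mathcal N$ is a $dt\otimes\nu$-null set carrying the singular part of $dt\,\mu_t(dx)$.

3) By 1) and the Arzel\`a--Ascoli theorem, we may assume that $f_n\to f$ locally uniformly on $\R^d$. We may also assume that $\xi$ is not $\nu$-a.e.\ zero. Choose $J$ with $\dv J=0$ and $dJ/d\nu=\xi$. Let $B\subset\{\xi\ne0\}$ have full $\nu$-measure in that set and be null for the singular part of $J$.

Apply superposition to the constant curve $|J|$, normalized, with velocity $dJ/d|J|$. This gives a finite measure on paths $\theta:[0,1]\to\R^d$ whose marginals are all $|J|$, with $\dot\theta=\xi(\theta)/|\xi(\theta)|$ a.e.\ on $\{\theta\in B\}$. Put $a(t)\doteq|\xi(\theta(t))|$ and $u(t)\doteq(1_Bw/|\xi|)(\theta(t))$. The first integral in 3) is the integral over paths of
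\[
\int_0^1u(t)\,\frac{f_n(\theta(t)+s_na(t)\dot\theta(t))-f_n(\theta(t))}{s_n}\,dt.
\]
By dominated convergence it suffices to treat one path, with $u\in L^1(0,1)$. Extend $\theta$ by constants and put $F_n\doteq f_n\circ\theta$. Up to $o(1)$, the last display equals
\[
\int_0^1u(t)\,\frac{F_n(t+s_na(t))-F_n(t)}{s_n}\,dt.
\]
This converges to $\int_0^1ua\,(f\circ\theta)'dt$. Indeed, the $F_n$ are uniformly Lipschitz, so approximation reduces the claim first to simple $a$, and then to constant $a$ and $u\in C^1_c(0,1)$. In that case the difference quotient can be moved onto $u$. Since $(f\circ\theta)'=\gn f(\theta)\cdot\dot\theta$ a.e.\ on $\{\theta\in B\}$, the first limit follows. For the second, choose $s_n$ so small that the two integrals differ by at most $1/n$.
\end{proof}

\subsection{Definition of the flow}

\begin{definition}\label{flow}
A curve $(\mu_t)$ with velocity $-p$, where $|p|\le b$, is a \textbf{flow} if the following hold for a.e.\ $t$.

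1) $p_t=\gn g_{\mu_t}$ holds $\mu_t^a$-a.e.

2) For some optimal coupling $(X,Y)$ of $\mu_t$ and $\gamma_{\mu_t}$, we have $p_t(X)=b(X-Y)/|X-Y|$ a.s.\ on $\{X\ne Y\}$.

\noindent The \textbf{dissipation} of $\mu\in\Pone$ is
\[
I(\mu)\doteq\frac{b^2}{2}\|\mu-\gamma_\mu\|+\int|\gn g_\mu|^2\,d(\mu\wedge\gamma_\mu).
\]
\end{definition}

\begin{remark}
If $\mu_t$ has a Lebesgue density, then $g_{\mu_t}$ is differentiable at $X$. Since $X$ maximizes $g_{\mu_t}-b|\cdot-Y|$, conditions 1) and 2) then say exactly that $p_t=\nabla g_{\mu_t}$ holds $\mu_t$-a.e. So for such curves, flows are the weak solutions of \eqref{pde}, and $I$ is the regularized Fisher information of \cite{Gu}.
\end{remark}

We will use two immediate consequences of the definition of $I$:
\begin{equation}\label{Ibounds}
b^2\mu^s(\R^d)\le\frac{b^2}{2}\|\mu-\gamma_\mu\|\le I(\mu),\qquad\int|\gn g_\mu|^2d\gamma_\mu\le I(\mu).
\end{equation}

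\subsection{The derivative of the $\Gamma$-divergence along a curve}

Definition \ref{flow} is not obviously stable under limits, so we introduce a set-valued gradient that is. Let $\T(\mu)$ be the set of laws of triples $(X,Y,P)$ such that

i) $(X,Y)$ is an optimal coupling of $\mu$ and $\gamma_\mu$;

ii) $|P|\le b$ and $P\cdot(X-Y)=b|X-Y|$;

iii) $E[P\cdot\xi(Y)]=\int\gn g_\mu\cdot\xi\,d\gamma_\mu$ for every tangent $\xi$.

\noindent Assume i) and ii). On $\{X\ne Y\}$ we have $P=b(X-Y)/|X-Y|$, and $Y$ minimizes $g_\mu+b|X-\cdot|$. Hence $\Pi_YP=\gn g_\mu(Y)$ there, by Lemma \ref{tangent}. So iii) is equivalent to
\begin{equation}\label{diag}
E\left[1_{\{X=Y\}}(P-\gn g_\mu(Y))\cdot\xi(Y)\right]=0\quad\text{for every tangent }\xi.
\end{equation}
Since $W(\mu,\gamma_\mu)$ depends only on $\mu-\gamma_\mu$, some optimal coupling leaves $\mu\wedge\gamma_\mu$ in place. Setting $P=\gn g_\mu(Y)$ on $\{X=Y\}$ for such a coupling gives an element of $\T(\mu)$ with $E|P|^2=I(\mu)$. We call it a \textbf{minimal triple}.

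\begin{lemma}\label{closed}
1) $I(\mu)$ is the minimum of $E|P|^2$ over $\T(\mu)$.

2) If $W(\mu_n,\mu)\to0$, then any sequence of laws chosen from $\T(\mu_n)$ is tight, and its weak limit points lie in $\T(\mu)$. In particular, $I$ is lower semicontinuous for $W$.
\end{lemma}

\begin{proof}
1) Let $\sigma\le\mu\wedge\gamma_\mu$ be the law of $Y$ restricted to $\{X=Y\}$. By \eqref{diag} with $\xi=\gn g_\mu$ and the Cauchy--Schwarz inequality,
\[
E|P|^2\ge b^2-\int(b^2-|\gn g_\mu|^2)\,d\sigma\ge I(\mu).
\]

2) Tightness and the identification of the marginals follow from Lemma \ref{stability}, and ii) is a closed condition. By lower semicontinuity, a limit satisfies $bE|X-Y|+R(\gamma_\mu\lVert\nu)\le\lim G(\mu_n)=G(\mu)$, which gives i).

For iii), recall that $\|\gamma_{\mu_n}-\gamma_\mu\|\to0$. The left side therefore passes to the limit after approximating $\xi$ in $L^1(\gamma_\mu)$ by bounded continuous fields. The right side does so by part 3) of Lemma \ref{tangent} with $w=e^{g_\mu}$.
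\end{proof}

The next theorem says that every element of $\T(\mu_t)$ computes the derivative of $G$ at almost every time. In finite dimensions this is the defining property of a conservative field \cite{BP}.

\begin{theorem}\label{chain}
Let $(\mu_t)$ be a curve with velocity $v$. Then $t\mapsto G(\mu_t)$ is Lipschitz, and for a.e.\ $t$,
\[
\frac{d}{dt}G(\mu_t)=E[P\cdot v_t(X)]\quad\text{for every }(X,Y,P)\text{ with law in }\T(\mu_t).
\]
\end{theorem}

\begin{proof}
Put $\eta_s\doteq(\mathrm{id}+sv_t)_\#\mu_t$. By superposition and Lemma \ref{tangent}, almost every $t$ has the following three properties: the derivative exists, $W(\mu_{t+s},\eta_s)=o(s)$, and $v_t\in V$ $\mu^a_t$-a.e. Fix such a $t$ and a triple, and write $v=v_t$ and $g_s=g_{\eta_s}$.

We have $G(\eta_s)=Eg_s(X+sv(X))$. Also $Eg_s(Y)\le R(\gamma_{\mu_t}\lVert\nu)$, because $\int e^{g_s}d\nu=1$. With $\sigma$ as in the last proof, it follows that
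\begin{align*}
G(\eta_s)-G(\mu_t)&\le E\left[g_s(X+sv(X))-g_s(Y)-b|X-Y|\right]\\
&\le bE\left[1_{\{X\ne Y\}}\left(|X-Y+sv(X)|-|X-Y|\right)\right]\\
&\qquad+\int\left[g_s(y+sv(y))-g_s(y)\right]\sigma(dy).
\end{align*}
The first term is $sE[1_{\{X\ne Y\}}P\cdot v(X)]+o(s)$ by dominated convergence. Since $\sigma\le\mu_t^a$, the field $v$ agrees $\sigma$-a.e.\ with a tangent field. By Lemmas \ref{stability} and \ref{tangent} and then \eqref{diag}, the second term is
\[
s\int v\cdot\gn g_{\mu_t}\,d\sigma+o(s)=sE[1_{\{X=Y\}}P\cdot v(X)]+o(s).
\]
Thus $G(\mu_{t+s})-G(\mu_t)\le sE[P\cdot v(X)]+o(s)$ for both signs of $s$, which identifies the derivative.
\end{proof}

\begin{theorem}\label{energy}
A curve $(\mu_t)_{t\le T}$ with velocity $v$, $|v|\le b$, is a flow with $p=-v$ if and only if
\begin{equation}\label{EDI}
G(\mu_0)-G(\mu_T)\ge\frac12\int_0^T\left[\int|v_t|^2d\mu_t+I(\mu_t)\right]dt.
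\end{equation}
Every flow satisfies, for a.e.\ $t$,
\begin{equation}\label{dissipation}
-\frac{d}{dt}G(\mu_t)=\int|p_t|^2d\mu_t=I(\mu_t).
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{chain}, applied to a minimal triple, gives
\begin{equation}\label{square}
-\frac{d}{dt}G(\mu_t)=\frac12\int|v_t|^2d\mu_t+\frac12I(\mu_t)-\frac12E|P+v_t(X)|^2.
\end{equation}
So \eqref{EDI} forces $P=-v_t(X)$ for a.e.\ $t$. Since $\mu_t\wedge\gamma_{\mu_t}$ and $\mu_t^a$ have the same null sets, the curve is a flow.

Conversely, for a flow the triple $(X,Y,p_t(X))$ of Definition \ref{flow} has law in $\T(\mu_t)$. Hence $-\frac{d}{dt}G(\mu_t)=\int|p_t|^2d\mu_t\ge I(\mu_t)$. Together with \eqref{square} this gives \eqref{dissipation} and \eqref{EDI}.
\end{proof}

\section{Existence of the Flow}

\begin{theorem}\label{existence}
For all $\mu_0,\nu\in\Pone$ there is a flow $(\mu_t)_{t\ge0}$ starting from $\mu_0$.
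\end{theorem}

We use the implicit scheme of \cite{JKO}. Its quadratic transport step can be merged with the transport term in \eqref{def}, which leads to the cost
\[
c_s(u)\doteq\min_{z}\left\{\frac{|u-z|^2}{2s}+b|z|\right\}=\max_{|p|\le b}\left\{p\cdot u-\frac s2|p|^2\right\},\qquad s>0.
\]
Here $\nabla c_s(u)$ is the projection of $u/s$ on the ball of radius $b$, the minimizer is $z=u-s\nabla c_s(u)$, and $\partial_sc_s=-|\nabla c_s|^2/2$.

\begin{lemma}\label{step}
For $\eta\in\Pone$ and $\tau>0$ there are random vectors $Z\sim\eta$ and $P$, with $|P|\le b$, such that the law $\eta'$ of $Z-\tau P$ satisfies
\[
G(\eta)-G(\eta')\ge\frac\tau2E|P|^2+\frac\tau2\inf\left\{I(\mu):W(\mu,\eta)\le b\tau\right\}.
\]
\end{lemma}

\begin{proof}
For $0<s\le\tau$ let
\[
M(s)\doteq\min\left\{Ec_s(Z-Y)+R(\gamma\lVert\nu):Z\sim\eta,\ Y\sim\gamma\right\},
\]
where both $\gamma$ and the coupling vary. The minimum is attained, since $R(\cdot\lVert\nu)$ has weakly compact level sets. For a minimizer, put $P_s\doteq\nabla c_s(Z-Y)$ and $X\doteq Z-sP_s$, and let $\eta_s$ be the law of $X$. We claim that $(X,Y,P_s)$ has law in $\T(\eta_s)$ and that
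\begin{equation}\label{Ms}
M(s)=\frac s2E|P_s|^2+G(\eta_s).
\end{equation}

Property ii) follows from the form of $\nabla c_s$. For any $Y'$ coupled with $(Z,X)$ we have $c_s(Z-Y')\le s|P_s|^2/2+b|X-Y'|$, with equality for $Y'=Y$. Minimality therefore gives i), $\gamma=\gamma_{\eta_s}$, and \eqref{Ms}.

For iii), write $g=g_{\eta_s}$, and fix a ball $B$ with $\gamma(B)>0$ and an event $Q$. On $Q$, with probability $\varepsilon$, replace $Y$ by an independent sample from $\gamma(\cdot|B)$. The new law $\gamma_\varepsilon$ has density $1+O(\varepsilon)$ with respect to $\gamma$, and so $R(\gamma_\varepsilon\lVert\nu)=\int g\,d\gamma_\varepsilon+O(\varepsilon^2)$. Since $Q$ is arbitrary, the first order condition is
\[
g(Y)+c_s(Z-Y)\le\int\left[g(y)+c_s(Z-y)\right]\gamma(dy|B)\quad\text{a.s.}
\]
Letting $B$ range over a countable base shows that $Y$ minimizes $g+c_s(Z-\cdot)$ on $K$. Lemma \ref{tangent} gives $\Pi_YP_s=\gn g(Y)$, and the claim is proved.

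The function $M$ is Lipschitz, and $M(0+)=G(\eta)$. Where it is differentiable, testing nearby values of $s$ with the same minimizer gives $M'(s)=-E|P_s|^2/2\le-I(\eta_s)/2$. Since $W(\eta_s,\eta)\le b\tau$, integrating over $(0,\tau)$ and using \eqref{Ms} completes the proof.
\end{proof}

\begin{lemma}\label{compact}
Let $X^n$ be random paths on $[0,T]$ with speed at most $b$ and marginals $\mu^n_t$, and suppose that $W(\mu^n_0,\mu_0)\to0$. Then there is a curve $(\mu_t)$ with velocity $v$, $|v|\le b$, such that along a subsequence
\[
\sup_{t\le T}W(\mu^n_t,\mu_t)\to0,\qquad\int_0^T\!\!\int|v_t|^2d\mu_t\,dt\le\liminf_n E\int_0^T|\dot X^n_t|^2dt.
\]
\end{lemma}

\begin{proof}
The laws of the paths are tight. Let $X$ be a limit in law, and let $v$ be the conditional expectation of $\dot X_t$ given $(t,X_t)$. The variables $|X^n_t|\le|X^n_0|+bT$ are uniformly integrable, so the marginals converge in $W$, and uniformly in $t$ by equicontinuity. The inequality follows from Jensen's inequality and the lower semicontinuity of the action.
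\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Flows can be concatenated, so we work on $[0,1]$. Iterate Lemma \ref{step} from $\mu_0$ with $\tau=1/n$, glue the successive couplings, and interpolate linearly to get a path $X^n$. Summing over the steps,
\[
G(\mu_0)-G(\mu^n_1)\ge\frac12E\int_0^1|\dot X^n_t|^2dt+\frac12\int_0^1\inf\left\{I(\mu):W(\mu,\mu^n_{\lfloor nt\rfloor/n})\le\frac bn\right\}dt.
\]
Lemma \ref{compact}, the lower semicontinuity of $I$ and Fatou's lemma give \eqref{EDI} for a limit curve. By Theorem \ref{energy} it is a flow.
\end{proof}

\section{Convergence to the Target}

Call a Lipschitz function $f$ \textbf{flat} if $\gn f=0$ holds $\nu$-a.e. Flat functions form a vector space that is closed under composition with smooth Lipschitz functions.

\begin{condition}\label{connected}
Every flat function is constant on $K$.
\end{condition}

\begin{theorem}\label{convergence}
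Let $\nu\in\Pone$ be arbitrary.

1) Every flow converges weakly as $t\to\infty$. The limit is a probability measure $e^h\nu$ with $h\in\Gamma$ flat.

2) If $g_{\mu_0}$ is flat, then $\gamma_{\mu_t}=\gamma_{\mu_0}$ for all $t$, and the limit is $\gamma_{\mu_0}$.

3) All flows, from all $\mu_0\in\Pone$, converge to $\nu$ if and only if Condition \ref{connected} holds.
\end{theorem}

\begin{proof}
1) By \eqref{dissipation}, $\int_0^\infty I(\mu_t)\,dt\le G(\mu_0)$. Given $t_n\to\infty$, we can therefore choose $s_n\in[t_n,t_n+1]$ with $I(\mu_{s_n})\to0$, and
\[
W(\mu_{t_n},\mu_{s_n})\le\int_{t_n}^{t_n+1}I(\mu_t)^{1/2}dt\to0.
\]
Let $(g_n,\gamma_n)$ be the optimizers for $\mu_{s_n}$. By \eqref{Ibounds}, $\|\mu_{s_n}-\gamma_n\|\to0$.

The densities $e^{g_n}$ are uniformly integrable, because $R(\gamma_n\lVert\nu)\le G(\mu_0)$. The numbers $g_n(0)$ are bounded above, because $\int e^{g_n}d\nu=1$. They are also bounded below, since otherwise a subsequence of $e^{g_n}$ would tend to $0$ pointwise. So along a subsequence $g_n\to h\in\Gamma$ pointwise and $\|\gamma_n-e^h\nu\|\to0$, and then $\mu_{t_n}\to e^h\nu$ weakly. By \eqref{Ibounds}, $\int|\gn g_n|^2e^hd\nu\to0$. Part 3) of Lemma \ref{tangent}, with $\xi=\gn h$ and $w=e^h$, shows that $h$ is flat.

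It remains to show that there is only one limit point. Let $f\in\Gamma$ be flat. Its derivative in the direction $p_t$ vanishes $\mu^a_t$-a.e., and so superposition gives
\begin{equation}\label{flatbound}
\left|\frac{d}{dt}\int f\,d\mu_t\right|\le b^2\mu^s_t(\R^d)\le I(\mu_t).
\end{equation}
The right side is integrable. Hence $\int f\,d\mu_t$ converges for every flat $f$. If $e^{h_1}\nu$ and $e^{h_2}\nu$ are limit points, the choice $f=\arctan(h_1-h_2)$ gives $\int f\,(e^{h_1}-e^{h_2})\,d\nu=0$. Thus $h_1=h_2$ on $K$.

2) Let $h=g_{\mu_0}$. By \eqref{dissipation} and \eqref{flatbound}, the quantity
\[
G(\mu_t)-\int h\,d\mu_t=\left[bW(\mu_t,\gamma_{\mu_t})-\int h\,d(\mu_t-\gamma_{\mu_t})\right]+R(\gamma_{\mu_t}\lVert\gamma_{\mu_0})
\]
is nonincreasing. It vanishes at $t=0$, and both terms on the right are nonnegative. So $\gamma_{\mu_t}=\gamma_{\mu_0}$, and the proof of 1) identifies the limit.

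3) Sufficiency follows from 1). If $f$ is flat and not constant on $K$, choose constants $\varepsilon>0$ and $c$ such that $h\doteq\varepsilon\arctan f-c$ lies in $\Gamma$ and $\mu_0\doteq e^h\nu$ lies in $\Pone$. By Theorem \ref{opt}, $\gamma_{\mu_0}=\mu_0$. By 2), every flow from $\mu_0$ converges to $\mu_0\ne\nu$.
\end{proof}

For compact supports the convergence is uniform, with rates in which the dimension does not appear.

\begin{theorem}\label{rates}
Let $\mu_0$ and $\nu$ be supported in a compact convex set of diameter $D$, and let $(\mu_t)$ be any flow from $\mu_0$.

1) With no further assumption, $W(\mu_t,\nu)\le e^{-bt/D}W(\mu_0,\nu)+bD^2/4$.

2) Under Condition \ref{connected}, $G(\mu_t)\to0$ uniformly over all such flows.

3) If $\operatorname{Var}_\nu(f)\le C_P\int|\gn f|^2d\nu$ for all Lipschitz $f$, then
\[
G(\mu_t)\le e^{-t/t_0}G(\mu_0),\qquad t_0\doteq\frac Db+C_P\left(1+\frac{bD}{2}\right).
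\]
\end{theorem}

\begin{proof}
Outside the convex set, $-p_t(x)$ points towards a point of $K$. So the distance to the set does not increase along the paths of the flow, and $\mu_t$ stays supported in it. For any $\mu$ supported there, with optimizers $(g,\gamma)$, \eqref{Ibounds} gives
\begin{equation}\label{PL}
G(\mu)\le\frac DbI(\mu)+R(\gamma\lVert\nu).
\end{equation}

1) For $f\in\Gamma$, the function $\ell(s)\doteq\log\int e^{sf}d\nu$ satisfies $\ell''\le b^2D^2/4$. Taking $f=g$ gives $R(\gamma\lVert\nu)=\int_0^1s\ell''(s)\,ds\le b^2D^2/8$. The supremum in \eqref{def} gives $G(\mu)\ge bW(\mu,\nu)-b^2D^2/8$. Now combine \eqref{dissipation}, \eqref{PL}, Gronwall's inequality and $G(\mu_0)\le bW(\mu_0,\nu)$.

2) If $I(\mu)=0$, then $\mu=e^g\nu$ with $g$ flat, and so $\mu=\nu$. By compactness and lower semicontinuity, $I\ge c_\varepsilon>0$ on $\{G\ge\varepsilon\}$. Hence $G(\mu_t)\le\varepsilon$ for $t\ge G(\mu_0)/c_\varepsilon$.

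3) For $u>0$,
\[
u^2\log u^2-u^2+1\le(2+\log^+u^2)(u-1)^2.
\]
This follows from $\log u^2\le u-1/u$ when $u\ge1$, and from $\log u^2\le(u-1)(3-u)$ when $u\le1$. Take $u=e^{g/2}$ on $K$, so that $\log u^2\le bD$ and $\int(u-1)^2d\nu\le2\operatorname{Var}_\nu(u)$. Then
\[
R(\gamma\lVert\nu)\le(2+bD)\frac{C_P}{2}\int|\gn g|^2d\gamma.
\]
By \eqref{Ibounds} and \eqref{PL} we get $G\le t_0I$, and \eqref{dissipation} concludes the proof.
\end{proof}

\section{Examples}

\begin{example}[Targets produced by a generator]\label{generator}
Let $\nu$ be the image of the uniform law on $[0,1]^k$ under an $L$-Lipschitz map $\psi$. Part 2) of Lemma \ref{tangent}, applied to the images of coordinate segments, shows that $\partial_j\psi\in V(\psi)$ a.e. Hence $|\nabla(f\circ\psi)|\le L|\gn f|\circ\psi$, and the Poincar\'e inequality on the cube gives $C_P\le L^2/\pi^2$. So flows from compactly supported measures converge exponentially to every such target, at a rate independent of both $d$ and $k$.
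\end{example}

\begin{example}[Weakly connected targets]
Condition \ref{connected} holds if $\nu$ is equivalent to Lebesgue measure on a connected open set, however rough or small its density. It also holds for a finite mixture of the targets in Example \ref{generator}, possibly of different dimensions, provided that $K$ is connected. Indeed, the same argument shows that a flat function is constant on each piece.

For instance, every flow converges to the uniform law on two squares that touch at a corner. In contrast, the heat flow with no-flux boundary conditions conserves the mass of each square.
\end{example}

\begin{example}[Targets that are not reached]
If $V=\{0\}$ a.e., then every Lipschitz function is flat. By Theorem \ref{convergence}, every flow carries $\mu_0$ to the optimizer $\gamma_{\mu_0}$ in \eqref{def} and no further. By part 1) of Lemma \ref{tangent}, this happens for every finitely supported target.

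It also happens for the self-similar measure on the Sierpi\'nski carpet, although the carpet is path connected. Almost every point $y$ has an address containing each finite word infinitely often. So there are arbitrarily small removed squares for which $y$ is within a hundredth of a side length of the midpoint of the left edge, and likewise for the lower edge. Hence no $v\ne0$ satisfies $\dist(y+sv,K)=o(s)$. In both cases, part 1) of Theorem \ref{rates} bounds the remaining error.
\end{example}

\begin{example}[Nonuniqueness]\label{nonunique}
Let $\nu$ be uniform on $[-1,1]\times\{0\}$, and let $\mu_0$ be uniform on the two points $(0,\pm1)$. Every coupling $(X,Y)$ of $\mu_0$ and $\gamma_{\mu_0}$ is optimal, since $|X-Y|$ depends only on $Y$. For $t<1/b$, let $\mu_t$ be the law of $X-tb(X-Y)/|X-Y|$. The pair $(g_{\mu_0},\gamma_{\mu_0})$ satisfies \eqref{optimality} for $\mu_t$, and for $t>0$ the position determines the direction of motion. So $(\mu_t)$ is a flow, and different couplings give different flows.
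\end{example}

\section{Application to the Generative Particle Algorithm}

\subsection{Setup and main result}

For $x=(x_1,\dots,x_N)\in\R^{dN}$, let $\mu_x\doteq N^{-1}\sum_i\delta_{x_i}$ and $U(x)\doteq NG(\mu_x)$. The algorithm of \cite{Gu} moves each particle by $-\tau\nabla g(x_i)$, where $g$ is the current optimizer. For a smooth class of test functions, the envelope theorem identifies this with a gradient step for $U$. For the full class $\Gamma$ the optimizer may have a corner at each particle, and we take the gradient step as the definition:
\begin{equation}\label{GD}
x^{k+1}=x^k-\tau\nabla U(x^k).
\end{equation}
Let $\mu^N_t$ be the empirical measure at time $t$ when the positions $x^k$ are placed at the times $k\tau$ and interpolated linearly.

\begin{condition}\label{regular}
1) $\nu$ has compact support and a bounded density. There is an open set $\Omega$ with $\nu(\Omega)=1$ such that the density is bounded away from zero on compact subsets of $\Omega$.

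2) The initial positions are independent with law $\mu_0$, which has compact support and a bounded density.

3) The step size $\tau=\tau_N>0$ satisfies $\tau N^{1/d}\to0$.
\end{condition}

\begin{theorem}\label{particles}
Suppose that Condition \ref{regular} holds. Then \eqref{GD} is a.s.\ well defined for large $N$, and the following conclusions hold.

1) For every $T$, $\inf\sup_{t\le T}W(\mu^N_t,\mu_t)\to0$ in probability as $N\to\infty$, where the infimum is over the flows $(\mu_t)$ from $\mu_0$.

2) If Condition \ref{connected} also holds, for instance if $\Omega$ is connected, then
\[
\lim_{T\to\infty}\limsup_{N\to\infty}E\sup_{t\ge T}W(\mu^N_t,\nu)=0.
\]
\end{theorem}

\begin{remark}
No relation between the supports of $\mu_0$ and $\nu$ is assumed. The difficulty is that a particle moves with the \emph{average} of the forces exerted by the mass assigned to it, and these forces can cancel. For example, particles on a hyperplane of symmetry of $\nu$ never leave it.

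It is known that random initialization avoids individual saddle points \cite{LSJR}, but we need a statement uniform in $N$. Lemma \ref{volume} shows that \eqref{GD} can expand volume at a rate at most of order $N^{1+1/d}$. Lemma \ref{key} shows that a macroscopic amount of cancellation would force a higher rate.
\end{remark}

\subsection{A bound on the Hessian along the iterates}

Below, $C$ and $c$ denote positive constants that do not depend on $N$. Since $|g_\mu|\le b\operatorname{diam}K$ on $K$, the measures $\gamma_\mu$ satisfy the density bounds of Condition \ref{regular} uniformly in $\mu$.

Fix $x$, let $\gamma=\gamma_{\mu_x}$, and put $P_i(y)\doteq b(x_i-y)/|x_i-y|$. An optimal coupling splits $\gamma$ into measures $\gamma_i$ of mass $1/N$, with $\gamma_i$ assigned to $x_i$. Define
\[
\bar U(z)\doteq NR(\gamma\lVert\nu)+Nb\sum_i\int|z_i-y|\,\gamma_i(dy).
\]
Then $U\le\bar U$, with equality at $x$. Splitting the integral at radius $N^{-1/d}$ shows that $N\int|z_i-y|^{-1}\gamma_i(dy)\le CN^{1/d}$ for every $z_i$. This bounds the Hessian of $\bar U$. So with $A\doteq C_0N^{1/d}$, for a suitable constant $C_0$,
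\begin{equation}\label{semiconcave}
U(x+\zeta)\le\bar U(x+\zeta)\le U(x)+\sum_i\bar p_i\cdot\zeta_i+\frac A2|\zeta|^2,\qquad\bar p_i\doteq N\int P_i\,d\gamma_i.
\end{equation}
Hence $U-A|\cdot|^2/2$ is concave, and $\nabla_iU=\bar p_i$ wherever $U$ is differentiable.

Call $x$ \textbf{regular} if the $x_i$ are distinct and $U$ has a second order expansion at $x$. By Alexandrov's theorem, almost every $x$ is regular. For such $x$, let $\lambda_1,\dots,\lambda_{dN}\ge0$ be the eigenvalues of $H\doteq A\,\mathrm{Id}-D^2U(x)$, and put
\[
q(x)\doteq\sum_j\min(\lambda_j,1/\tau).
\]
We take $N$ so large that $\tau A\le1/2$.

\begin{lemma}\label{volume}
Almost surely all iterates are regular, and for every $T$ there is $C_T$ such that
\[
E\sum_{k<T/\tau}\tau q(x^k)\le C_TN^{1+1/d}.
\]
\end{lemma}

\begin{proof}
The map $S\doteq\mathrm{id}-\tau\nabla U$ is the gradient of a strongly convex function, and $|Sx-Sx'|\ge|x-x'|/2$. So preimages of null sets are null, which proves the first claim.

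For the gradient of a convex function and Borel $\psi\ge0$, one has $\int\psi(Sx)\det DS(x)\,dx\le\int\psi\,dx$, with $DS$ the Alexandrov derivative \cite[Section 4]{McC}. Iterate this $n=\lceil T/\tau\rceil$ times. Since $|\bar p_i|\le b$, after $n$ steps all particles lie in a ball $B$ that does not depend on $N$. Taking $\psi=1_{B^N}$ gives
\[
E\prod_{k<n}\det DS(x^k)\le\left(|B|\,\|d\mu_0/dx\|_\infty\right)^N.
\]
On the other hand,
\[
\log\det DS=\sum_j\log(1-\tau A+\tau\lambda_j)\ge\sum_j\log\left[(1-\tau A)(1+\tau\lambda_j)\right]\ge\frac{\tau q}{2}-2dN\tau A.
\]
Jensen's inequality completes the proof.
\end{proof}

\subsection{A lower bound for the dissipation}

\begin{lemma}\label{key}
Along a sequence $N\to\infty$, let $x=x^{(N)}$ be regular points with all particles in a fixed ball. Suppose that $q(x)\le CN^{1+1/d}$ and $W(\mu_x,\mu)\to0$. Then
\[
\liminf_{N\to\infty}\frac1N|\nabla U(x)|^2\ge I(\mu).
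\]
\end{lemma}

\begin{proof}
Let $(g,\gamma)$ be the optimizers for $\mu_x$, and put $\phi_i(y)\doteq g(x_i)-b|x_i-y|$. We have $g\ge\max_i\phi_i$, with equality at the particles and on $K$, so we may take $g=\max_i\phi_i$. Define the cells
\[
C_i\doteq\{y:\phi_i(y)>\phi_j(y)\text{ for all }j\ne i\}.
\]
Since $d\ge2$, each set $\{\phi_i=\phi_j\}$ lies in the zero set of a nonzero quadratic polynomial. Hence $\gamma_i=\gamma|_{C_i}$. Moving from $y\in C_i$ towards $x_i$ increases $\phi_i$ at the maximal rate $b$, and so $C_i$ is star-shaped about $x_i$.

Let $B$ be a fixed ball containing $K$ and all the particles. Splitting at distance $N^{-1/d}$ gives
\begin{equation}\label{near}
\int_B\frac{dy}{\min_i|y-x_i|}\le CN^{1/d}.
\end{equation}
Fix $\delta>0$ and let $\Omega_\delta\doteq\{y:\dist(y,\Omega^c)>\delta\}$. Constants may now depend on $\delta$.

\medskip\noindent\textit{Step 1: The Hessian controls jumps between cells.}
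Almost every line parallel to the $k$th coordinate axis avoids the particles and changes cell at most $N^2$ times. Write $[\,\cdot\,]$ for the jump at such a crossing. Write $\langle\,\cdot\,\rangle$ for the sum over the crossings in $\Omega_\delta$, integrated over the lines and summed over $k$.

At a crossing we have $[\partial_kg]\ge0$, and we put $\kappa\doteq[\partial_kg]+bN^{-2}$. Along a line, $\partial_kg$ stays in $[-b,b]$, and inside $C_i$ it decreases at rate at most $b/|y-x_i|$. So \eqref{near} gives
\begin{equation}\label{kappa}
\langle\kappa\rangle\le CN^{1/d}.
\end{equation}
For $a\in\R^N$ and $\zeta\in\R^{dN}$, define $u_{a,\zeta}\doteq a_i-\zeta_i\cdot P_i$ on $C_i$. We claim that
\begin{equation}\label{hessian}
\min_a\left\langle[u_{a,\zeta}]^2/\kappa\right\rangle\le\frac CN\,\zeta\cdot H\zeta.
\end{equation}

To prove this, keep $N$ fixed and let $g^\varepsilon,\gamma^\varepsilon,\phi_i^\varepsilon$ be the objects associated with $x+\varepsilon\zeta$. We have $U(x+\varepsilon\zeta)=\sum_ig^\varepsilon(x_i+\varepsilon\zeta_i)$ and $R(\gamma\lVert\nu)=R(\gamma\lVert\gamma^\varepsilon)+\int g^\varepsilon d\gamma$. Together with \eqref{semiconcave}, these give
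\begin{equation}\label{defect}
R(\gamma\lVert\gamma^\varepsilon)+\sum_i\int_{C_i}(g^\varepsilon-\phi_i^\varepsilon)\,d\gamma=\frac{(\bar U-U)(x+\varepsilon\zeta)}{N}\le\frac{\varepsilon^2}{2N}\zeta\cdot H\zeta+o(\varepsilon^2).
\end{equation}
All terms on the left are nonnegative. By Pinsker's inequality $\int|g^\varepsilon-g|\,d\gamma=O(\varepsilon)$, and hence $\int_{C_i}|\phi^\varepsilon_i-\phi_i|\,d\gamma=O(\varepsilon)$. It follows that $g^\varepsilon(x_i+\varepsilon\zeta_i)-g(x_i)=O(\varepsilon)$. So for some $a$, along a sequence $\varepsilon\downarrow0$,
\[
\phi^\varepsilon_i=\phi_i+\varepsilon(a_i-\zeta_i\cdot P_i)+o(\varepsilon),
\]
locally uniformly away from $x_i$.

Consider a crossing from $C_i$ to $C_j$ at $y$, and suppose that $\Delta\doteq[u_{a,\zeta}]>0$. The case $\Delta<0$ is symmetric. For $0<s<\Delta/\kappa$ and small $\varepsilon$, the point $y-\varepsilon se_k$ lies in $C_i$, and there
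\[
g^\varepsilon-\phi^\varepsilon_i\ge\phi^\varepsilon_j-\phi^\varepsilon_i\ge\varepsilon(\Delta-s\kappa)+o(\varepsilon).
\]
So this crossing contributes at least $\varepsilon^2\Delta^2/(2\kappa)+o(\varepsilon^2)$ to the integral along the line. The density of $\gamma$ is bounded below on $\Omega_\delta$. Fatou's lemma and \eqref{defect} therefore give \eqref{hessian}.

\medskip\noindent\textit{Step 2: A map of bounded variation.}
The expression minimized in \eqref{hessian} is a finite nonnegative quadratic form in $(a,\zeta)$. So a minimizer can be chosen linear in $\zeta$, say $a_i=\alpha_i\cdot\zeta$. Let $\iota_i$ embed $\R^d$ as the $i$th block of $\R^{dN}$, and define
\[
\Phi(y)\doteq\alpha_i-\iota_iP_i(y)\quad\text{for }y\in C_i.
\]
Then $u_{a,\zeta}=\Phi\cdot\zeta$ for the minimizing $a$.

Let $L_0$ be the span of the eigenvectors of $H$ with eigenvalue greater than $1/\tau$. Then $\dim L_0\le\tau q(x)=o(N)$. Let $\Psi$ be the projection of $\Phi$ on $L_0^\perp$. Summing \eqref{hessian} over an orthonormal eigenbasis of $L_0^\perp$ gives $\langle|[\Psi]|^2/\kappa\rangle\le Cq(x)/N\le CN^{1/d}$. By \eqref{kappa} and the Cauchy--Schwarz inequality, $\langle|[\Psi]|\rangle\le CN^{1/d}$.

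Inside $C_i$ we have $|\partial_k\Psi|\le b/|y-x_i|$. So by \eqref{near}, the variation of $\Psi$ in $\Omega_\delta$ along each coordinate direction is at most $CN^{1/d}$. Translating one coordinate at a time, we obtain
\begin{equation}\label{translate}
\int_{\Omega_{2\delta}}|\Psi(y+z)-\Psi(y)|\,dy\le C|z|N^{1/d},\qquad|z|<\delta.
\end{equation}

\medskip\noindent\textit{Step 3: On long rays, $\Phi$ is close to a subspace of dimension $o(N)$.}
Let
\[
\Lambda\doteq\bigcup_i\left\{y\in C_i\cap\Omega_{3\delta}:|y-x_i|>\delta\right\},\qquad s_0\doteq\min\left(\frac12,\frac{\delta}{\operatorname{diam}B}\right).
\]
For $y\in\Lambda\cap C_i$ and $s\le s_0$, put $y_s\doteq y+s(x_i-y)$. Then $y_s\in C_i\cap\Omega_{2\delta}$ and $\Psi(y_s)=\Psi(y)$. The map $y\mapsto y_s$ is injective on $\Lambda$, with Jacobian at least $2^{-d}$.

For $r<\delta$, let $\pi_y$ be the law of $y_s+z$, where $s$ and $z$ are independent and uniform on $[0,s_0]$ and on the ball of radius $r$. By \eqref{translate},
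\begin{equation}\label{tube}
\int_\Lambda\int|\Psi(y)-\Psi(y')|\,\pi_y(dy')\,dy\le CrN^{1/d}.
\end{equation}
The segment traced by $y_s$ has length at least $s_0\delta$, so $\pi_y$ has density at most $Cr^{1-d}$.

Take independent uniform points $Z_1,\dots,Z_n$ in $B$. For fixed $y$, rejection sampling for $\pi_y$ accepts each of them with probability $cr^{d-1}$, and the first accepted point has law $\pi_y$. Hence by \eqref{tube},
\[
E\int_\Lambda\left(\min_j|\Psi(y)-\Psi(Z_j)|\wedge1\right)dy\le Ce^{-cnr^{d-1}}+CrN^{1/d}.
\]
Choose $n=\lceil N^{1-1/(2d)}\rceil$ and $r=N^{-\beta}$, with
\[
\frac1d<\beta<\frac{1-1/(2d)}{d-1}.
\]
Then the right side tends to zero. Fix a realization that is no worse than the mean, and let $L$ be spanned by $L_0$ and the vectors $\Psi(Z_j)$. We conclude that
\begin{equation}\label{subspace}
\dim L=o(N),\qquad\int_\Lambda\left(\dist(\Phi(y),L)\wedge1\right)\gamma(dy)\to0.
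\end{equation}

\medskip\noindent\textit{Step 4: The long rays of a cell point in one direction.}
For $y,y'\in C_i$ we have $\Phi(y')-\Phi(y)=\iota_i(P_i(y)-P_i(y'))$. Let $\rho_i$ be the Hilbert--Schmidt norm of $\iota_i$ followed by the projection on $L$. Then
\[
|P_i(y)-P_i(y')|\le\dist(\Phi(y),L)+\dist(\Phi(y'),L)+2b\rho_i,\qquad\sum_i\rho_i^2=\dim L.
\]
Choose $i$ uniformly, put $X_N=x_i$, and draw $Y_N$ and $Y_N'$ independently from $N\gamma_i$. Let $P_N$ and $P_N'$ be the values of $P_i$ at these two points, and let $\bar P_N=\bar p_i$. Since $|P_N-P_N'|\le2b$, \eqref{subspace} gives
\begin{equation}\label{aligned}
E\left[1_\Lambda(Y_N)1_\Lambda(Y_N')\,|P_N-P_N'|\right]\to0.
\end{equation}

Pass to a subsequence that realizes the lower limit of $E|\bar P_N|^2=|\nabla U(x)|^2/N$, and along which these variables converge jointly in law to $(X,Y,Y',P,P',\bar P)$. Since $X_N\ne Y_N$ a.s., the law of $(X_N,Y_N,P_N)$ is in $\T(\mu_x)$. By Lemma \ref{closed}, both $(X,Y,P)$ and $(X,Y',P')$ have laws in $\T(\mu)$. The conditions in \eqref{aligned} define an open set, $\delta$ is arbitrary, and $\gamma_\mu(\Omega)=1$. Therefore
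\[
P=P'\quad\text{a.s.\ on }\{X\ne Y,\ X\ne Y'\}.
\]

Testing against bounded continuous functions of $X_N$ shows that $E[\bar P|X]=E[P|X]$ and $E[|\bar P|^2|X]=E[P\cdot P'|X]$. Let $\mathcal N$ be a $\nu$-null set carrying $\mu^s$.

On $\{X\in\mathcal N\}$, both $Y$ and $Y'$ differ from $X$. Hence $E[|\bar P|^2|X]=b^2$ there.

On $\{X\notin\mathcal N\}$, the function $g_\mu$ is differentiable at $X$ and $V(X)=\R^d$. If $X\ne Y$, then $P=\nabla g_\mu(X)$. Together with \eqref{diag}, this gives $E[P|X]=\nabla g_\mu(X)$.

By Jensen's inequality,
\[
E|\bar P|^2\ge b^2\mu^s(\R^d)+\int|\nabla g_\mu|^2d\mu^a.
\]
The right side is the value of $E|P|^2$ for a minimal triple, which is $I(\mu)$.
\end{proof}

\subsection{Back to the particle algorithm}

\begin{proof}[Proof of Theorem \ref{particles}]
The algorithm is well defined by Lemma \ref{volume}.

1) Put
\[
e_N(t)\doteq N^{-1}|\nabla U(x^{\lfloor t/\tau\rfloor})|^2,\qquad q_N(t)\doteq N^{-1-1/d}q(x^{\lfloor t/\tau\rfloor}).
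\]
Suppose that the claim fails. By Lemma \ref{volume}, Markov's inequality and the law of large numbers, we can then choose realizations along a sequence $N\to\infty$ with the following properties. All iterates are regular, $W(\mu^N_0,\mu_0)\to0$, $\int_0^Tq_N\,dt\le M$ for some constant $M$, and the infimum in the claim stays bounded away from zero.

Apply Lemma \ref{compact} to the path of a uniformly chosen particle. Along a subsequence, we get a limit curve $(\mu_t)$ with velocity $v$ and
\[
\int_0^T\!\!\int|v_t|^2d\mu_t\,dt\le\liminf_N\int_0^Te_N\,dt.
\]
By Lemma \ref{key}, $\liminf_N(e_N(t)+\varepsilon q_N(t))\ge I(\mu_t)$ for every $t$ and every $\varepsilon>0$. Applying Fatou's lemma and letting $\varepsilon\to0$ gives
\[
\int_0^TI(\mu_t)\,dt\le\liminf_N\int_0^Te_N\,dt.
\]
Finally, \eqref{semiconcave} gives
\[
\left(1-\frac{\tau A}{2}\right)\int_0^Te_N\,dt\le G(\mu^N_0)-G(\mu^N_T).
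\]
Since $\tau A\to0$, the limit curve satisfies \eqref{EDI}. It is thus a flow on $[0,T]$, and it extends to $[0,\infty)$ by Theorem \ref{existence}. This is a contradiction.

2) By \eqref{semiconcave}, $G(\mu^N_t)\le G(\mu^N_{k\tau})$ whenever $t\ge k\tau$. So $G(\mu^N_t)$ is bounded by a constant, and $\sup_{t\ge T}G(\mu^N_t)\le G(\mu^N_T)+b^2\tau$. By 1),
\[
\limsup_{N\to\infty}E\sup_{t\ge T}G(\mu^N_t)\le\sup G(\mu_T),
\]
where the last supremum is over the flows from $\mu_0$. It tends to zero as $T\to\infty$ by part 2) of Theorem \ref{rates}. The conclusion follows because, by Pinsker's inequality,
\[
W(\mu,\nu)\le W(\mu,\gamma_\mu)+W(\gamma_\mu,\nu)\le\frac{G(\mu)}{b}+\operatorname{diam}(K)\sqrt{G(\mu)}.\qedhere
\]
\end{proof}

\end{document}
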